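\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]

\newcommand{\p}{\partial}
\newcommand{\pl}{\partial_\ell}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\large From harmonic to Newman-Unti coordinates at all post-Minkowskian orders}

\vspace{0.8cm}

\begin{minipage}{.9\textwidth}
\textsc{Abstract}: In this paper, we bring a generic asymptotically flat metric to the Newman-Unti gauge without truncating in the Newton constant $G$. The shear, the mass aspect, and the angular momentum aspect are obtained in closed form, with radiation at every order and arbitrary powers of $\log r$ allowed. For vacuum solutions in the standard harmonic gauge, in any Lorentz frame, we show that the angular momentum aspect and the peeling-violating tensor are fixed by the $1/r$ and $1/r^2$ terms of the gothic metric alone, through exact expressions that are quadratic in these terms.
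\end{minipage}
\end{center}

\section{Introduction}

Gravitational radiation is computed in one set of coordinates and interpreted in another. The field of a given source is usually found from the post-Minkowskian (PM) expansion in harmonic coordinates \cite{Blanchet:1985sp,Blanchet:2013haa}. Its energy and angular momentum are defined at null infinity, in the coordinates of Bondi and Sachs \cite{Bondi:1962px,Sachs:1962wk} or in the closely related ones of Newman and Unti (NU) \cite{Newman:1962cia,Barnich:2011ty}. Several current questions depend on the map between the two. The angular momentum lost in a scattering process is sensitive to the supertranslation frame \cite{Damour:2020tta,Veneziano:2022zwh,Elkhidir}, and scattering spacetimes contain logarithmic terms that violate peeling \cite{CompereRobert,Boschetti}.

Blanchet, Comp\`ere, Faye, Oliveri and Seraj wrote down the equations for this map at any PM order. They solved them for the linear multipolar metric and for specific quadratic interactions \cite{Blanchet:2020ngx,Blanchet:2023pce}. Mao and Zeng \cite{MaoZeng} treated a generic metric and obtained the shear and the mass and angular momentum aspects through order $G^2$. Their metric has no logarithms. At order $G^2$, they also require that the order $G$ metric has no news and no $1/r$ term in its $rr$ component. In the standard harmonic gauge that term is present whenever the total mass is nonzero. Order-by-order constructions for black hole perturbations are given in \cite{Spiers,MaoZengZhang,Recursive}. Beyond perturbation theory, the Bondi mass has been related to the metric in (generalized) harmonic gauge by Hintz and Vasy \cite{HintzVasy} and by He and Lindblad \cite{HeLindblad}, and the finite transformations between two Bondi frames are known \cite{Chen,Flanagan:2023jio}. To our knowledge, no expression for the angular momentum aspect of a generic metric is available beyond the restricted 2PM result of \cite{MaoZeng}.

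The purpose of this paper is to remove both the truncation in $G$ and those restrictions. As in \cite{MaoZeng}, we write the original coordinates as functions of the NU coordinates. The difference is that we organize the calculation in powers of $1/r$ only. Three time-independent substitutions, each performed exactly, remove the terms that deflect outgoing light rays at leading order. The remaining gauge conditions are triangular, and their first two levels contain the three asymptotic data. Most of the nonlinear terms then cancel. Our first result is \eqref{mass}--\eqref{angular}, in which the mass aspect is linear in the reduced metric and the angular momentum aspect is quadratic. Our second result, \eqref{hangular}--\eqref{hpeeling}, concerns the standard harmonic gauge, where the $1/r^3$ terms needed for a generic metric can be eliminated altogether.

This paper is arranged as follows. In section \ref{algorithm}, we state the assumptions and construct the transformation to all orders. In section \ref{closed}, we derive the asymptotic data and recover the known perturbative expressions from them. Section \ref{harmonic} is devoted to the standard harmonic gauge. The last section contains some remarks on the scope of the results.

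\section{Algorithm of the coordinate transformation at all orders}
\label{algorithm}

Given asymptotically Cartesian coordinates $x^\mu$, we define flat Bondi coordinates $(v,\rho,y^A)$ by
\be\label{flat}
x^\mu=v\,t^\mu+\rho\,k^\mu,\qquad t^\mu=(1,0),\qquad n^\mu=(0,n^i(y)),\qquad k^\mu=t^\mu+n^\mu ,
\ee
where $n^i$ is the unit radial vector. Capital indices are moved with the unit sphere metric $\gamma_{AB}$, whose covariant derivative is $D_A$. Angular brackets denote the symmetric traceless part. A centered dot denotes a contraction, e.g., $(C\cdot Y)_A=C_{AB}Y^B$, and $C^2=C_{AB}C^{AB}$. We parametrize the full metric as
\be\label{metric}
\begin{split}
ds^2={}&(e-1)\,dv^2+2(q-1)\,dv\,d\rho+p\,d\rho^2\\
&+2\rho\,(z_A\,dv+w_A\,d\rho)\,dy^A+\rho^2(\gamma_{AB}+c_{AB})\,dy^Ady^B .
\end{split}
\ee
No gauge condition is imposed until section \ref{harmonic}. Suppose that each of the six fields has a polyhomogeneous expansion \cite{Winicour,CMS},
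\be\label{expansion}
e=\sum_{n\geq1}\frac{e_n(v,\ell,y)}{\rho^n},\qquad \ell=\log\rho ,
\ee
and likewise for $q,p,z_A,w_A,c_{AB}$. The coefficients are smooth in $(v,y)$ and contain all orders in $G$, starting at order $G$. At each order they are polynomials in $\ell$.\footnote{In the notation of \cite{MaoZeng}, the order $G^a$ parts of $e_n,q_n,p_n$ are the $uu$, $ur$, $rr$ components of $h^{(f)}_{an}$. Those of $z_n,w_n$ are the $uA$, $rA$ components of $h^{(f)}_{a\,n-1}$, and those of $c_1,c_2$ are $h^{(f)}_{am\,AB}$ and $h^{(f)}_{a0\,AB}$.} We write $\cO_n$ for a series of this type that starts at $\rho^{-n}$. All equations below are identities between such series, differentiated term by term. An overdot is a time derivative and a prime is $\pl$. Since $\p_\rho(f/\rho^n)=-(n-\pl)f/\rho^{n+1}$, radial integrations are performed by
\be
I_n=(n-\pl)^{-1}=\sum_{j\geq0}\frac{\pl^{\,j}}{n^{j+1}},\qquad n\geq1 .
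\ee
The sum terminates on polynomials, and $I_n=1/n$ when there are no logarithms.

We need only weak consequences of the Einstein equation. The Cartesian components of the exact Ricci tensor are assumed to obey
\be\label{ricci}
R_{\mu\nu}=\cO_2,\qquad k^\mu R_{\mu\nu}=\cO_3,\qquad k^\mu k^\nu R_{\mu\nu}=\cO_4 .
\ee
These conditions hold if the matter stress-energy tensor has the fall-off used in \cite{MaoZeng}. We put no condition on the effective stress-energy tensor of the gravitational field. For $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}/\rho+\cO_2$, the nonlinear terms of the Ricci tensor are $\cO_2$, and
\be
R_{\mu\nu}=\frac{1}{2\rho}\,\p_v^2\left(2k_{(\mu}h_{\nu)\sigma}k^\sigma-k_\mu k_\nu h^\sigma{}_\sigma\right)+\cO_2 .
\ee
The $v\rho$, $vA$, and $vv$ components show that $p_1$, $w_1$, and $\tr c_1$ are at most linear in $v$. We assume that they stay bounded as $v\to-\infty$, so that
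\be\label{static}
\dot p_1=0,\qquad \dot w_{1A}=0,\qquad \tr\dot c_1=0 .
\ee
We now remove these three coefficients in turn. The same letters will be used for the coordinates and the fields after each substitution.

The first substitution is $v\to v+T$, with
\be\label{T}
T(\ell,y)=\beta(y)+\frac12\int_0^\ell p_1\,d\ell ,
\ee
where $\beta$ is an arbitrary supertranslation. Inserting $dv\to dv+T'd\rho/\rho+D_AT\,dy^A$ into \eqref{metric} gives $e\to e$ and
\be\label{step1}
\begin{split}
&q\to q+\frac{T'}{\rho}(e-1),\qquad z_A\to z_A+\frac{D_AT}{\rho}(e-1),\\
&p\to p+\frac{2T'}{\rho}(q-1)+\frac{T'^2}{\rho^2}(e-1),\\
&w_A\to w_A+\frac{D_AT}{\rho}(q-1)+\frac{T'}{\rho}z_A+\frac{T'D_AT}{\rho^2}(e-1),\\
&c_{AB}\to c_{AB}+\frac{2}{\rho}z_{(A}D_{B)}T+\frac{D_AT\,D_BT}{\rho^2}(e-1),
\end{split}
\ee
with all fields on the right evaluated at time $v+T$. Because $p_1=\cO(G)$, the new coefficients are again polynomials in $\ell$ at each PM order.\footnote{This is the only place where the PM expansion is used. At finite $G$, the same results hold for any metric that has the expansion \eqref{expansion} after the shift \eqref{T}.} The new $p_1$ vanishes. The new $w_1$ is
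\be
Z_A=w_{1A}-D_AT ,
\ee
which is independent of time.

The second substitution is $y^A\to\varphi^A(\rho,y)$, where $\varphi$ is the flow on the sphere defined by $\p_\rho\varphi^A=-Z^A(\ell,\varphi)/\rho^2$ and $\varphi^A\to y^A$ at infinity. It sends $e$, $z$, and $\gamma+c$ to their pullbacks by $\varphi$, and
\be
\begin{split}
&q\to\varphi^*\Big(q-\frac{Z\cdot z}{\rho}\Big),\qquad w\to\varphi^*\Big(w-\frac{Z+c\cdot Z}{\rho}\Big),\\
&p\to\varphi^*\Big(p-\frac{2Z\cdot w}{\rho}+\frac{Z\cdot Z+Z\cdot c\cdot Z}{\rho^2}\Big).
\end{split}
\ee
On sphere tensors, $\varphi^*=1+\rho^{-1}\cL_\Xi+\cO_2$, where $\cL_\Xi$ is the Lie derivative along $\Xi^A=I_1Z^A$. Hence $w_1\to0$, while $p_1,e_1,q_1,z_1$ are unchanged. The other coefficients that we need become
\be\label{step2}
\begin{aligned}
&p_2\to p_2-Z\cdot Z, && p_3\to p_3-2Z\cdot w_2+Z\cdot c_1\cdot Z+\cL_\Xi(p_2-Z\cdot Z),\\
&w_2\to w_2-c_1\cdot Z, && w_3\to w_3-c_2\cdot Z+\cL_\Xi(w_2-c_1\cdot Z),\\
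&z_2\to z_2+\cL_\Xi z_1, && q_2\to q_2-Z\cdot z_1+\cL_\Xi q_1,\\
&c_{1AB}\to c_{1AB}+2D_{(A}\Xi_{B)} .
\end{aligned}
\ee

The third substitution is $\rho\to\rho+Q$, with $Q(\ell,y)=-\frac14\tr c_1$ computed from the output of \eqref{step2}. It is again independent of time. It leaves $p_1,w_1,e_1,p_2,w_2$ unchanged, and
\be\label{step3}
\begin{aligned}
&q_1\to q_1-Q', && q_2\to q_2-(1-\pl)(Qq_1),\\
&z_{1A}\to z_{1A}-D_AQ, && z_{2A}\to z_{2A}+Qz_{1A}'+q_1D_AQ,\\
&c_{1AB}\to c_{1\langle AB\rangle}, && p_3\to p_3-Q(2-\pl)p_2+2Q'p_2,\\
& && w_{3A}\to w_{3A}-(1-\pl)(Qw_{2A})+p_2D_AQ .
\end{aligned}
\ee
We call the result the \emph{reduced} metric. It satisfies
\be\label{reduced}
p_1=0,\qquad w_{1A}=0,\qquad c_{1AB}=C_{AB},\qquad \tr C=0 .
\ee

It remains to pass from the reduced metric to the NU coordinates $(u,r,x^A)$, in which
\be\label{NU}
g_{rr}=0,\qquad g_{rA}=0,\qquad g_{ur}=-1 .
\ee
We set
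\be\label{ansatz}
v=u+\sum_{n\geq1}\frac{U_n}{r^n},\qquad \rho=r+\sum_{n\geq1}\frac{R_n}{r^n},\qquad y^A=x^A+\sum_{n\geq2}\frac{X_n^A}{r^n}.
\ee
In expansions in $1/r$, we take $\ell=\log r=\log\rho+\cO_2$ and evaluate all coefficients at $(u,\ell,x)$. The orders of the relevant factors in the transformed metric are
\be\label{counting}
\begin{split}
&g_{\rho\rho}=\cO_2,\qquad g_{\rho A}=\cO_1,\qquad \p_rv=\cO_2,\qquad \p_r\rho=1+\cO_2,\qquad \p_ry^A=\cO_3,\\
&\p_uv-1,\ \p_u\rho,\ \p_Av,\ \p_A\rho=\cO_1,\qquad \p_uy^A,\ \p_By^A-\delta^A_B=\cO_2 .
\end{split}
\ee
If $[\,\cdot\,]_n$ denotes the coefficient of $r^{-n}$, it follows that for $n\geq1$
\be\label{recursion}
\begin{split}
[g_{rr}]_{n+1}&=2(n-\pl)U_n+\dots,\\
[g_{rA}]_{n}&=-(n+1-\pl)X_{n+1\,A}-D_AU_n+\dots,\\
[g_{ur}]_{n}&=(n-1-\pl)R_{n-1}-\dot U_n+\dots,
\end{split}
\ee
with $R_0=0$. The omitted terms are differential polynomials in the metric coefficients and in $U_j,X_{j+1},R_{j-1}$ with $j<n$. At level $n\geq2$, the conditions \eqref{NU} therefore fix $U_n$, $X_{n+1}$, and $R_{n-1}$ uniquely. At level $n=1$, they fix $U_1$ and $X_2$, and leave one equation with no unknown,
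\be\label{constraint}
[g_{ur}]_1=q_1-\dot U_1=0 .
\ee

This equation follows from \eqref{ricci}. To see it, choose the $R_n$ arbitrarily and solve only $g_{rr}=g_{rA}=0$, which gives the same $U_1$. Then $\p_r$ generates the null hypersurfaces of constant $u$, and the Raychaudhuri equation reads
\be\label{ray}
R_{rr}=-\frac{2}{\lambda}\left(\p_r^2\lambda-\p_r\lambda\,\p_r\log|g_{ur}|\right)-\sigma^A{}_B\,\sigma^B{}_A,\qquad \lambda^4=\frac{\det g_{AB}}{\det\gamma_{AB}},
\ee
where $\sigma^A{}_B$ is the traceless part of $\frac12g^{AC}\p_rg_{CB}$. Since $g_{AB}=r^2\gamma_{AB}+rC_{AB}+\cO_0$ with $\tr C=0$, we have $\lambda=r+\cO_1$ and $\sigma^A{}_B=\cO_2$. Thus $R_{rr}=2r^{-3}(1-\pl)(q_1-\dot U_1)+\cO_4$. On the other hand, the Cartesian components of $\p_r$ are $k^\mu+\cO_1$, so $R_{rr}=\cO_4$ by \eqref{ricci}. This proves \eqref{constraint}.

The transformation \eqref{ansatz} thus exists and is unique to all orders in $1/r$. Uniqueness also ensures that the solutions in different charts of the sphere agree. Of the residual freedom of the NU gauge, we have kept the supertranslation $\beta$ and set the Lorentz transformation to the identity.

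\section{Metric in NU gauge in closed form}
\label{closed}

In this section, we solve the first two levels of \eqref{recursion} and read off the coefficients in
\be\label{NUmetric}
\begin{split}
&g_{uu}=-1+\frac{\cM}{r}+\cO_2,\qquad g_{uA}=S_A+\frac{\cN_A}{r}+\cO_2,\\
&g_{AB}=r^2\gamma_{AB}+rC_{AB}+F_{AB}+\cO_1 .
\end{split}
\ee
Following \cite{MaoZeng}, we refer to $\cM$ and $\cN_A$ as the mass and angular momentum aspects. For smooth vacuum solutions, the conventionally normalized aspects are \cite{Blanchet:2023pce}
\be\label{conventions}
m=\frac12\cM-\frac18C_{AB}\dot C^{AB},\qquad N_A=\frac32\cN_A .
\ee

We insert \eqref{ansatz} into the reduced metric and use \eqref{counting}. To the required order, the arguments of the metric coefficients only have to be expanded to first order in $U_1/r$. The first level gives
\be\label{level1}
U_1=-\frac12I_1p_2,\qquad X_{2A}=I_2Y_A,\qquad Y_A\equiv w_{2A}-D_AU_1 .
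\ee
In particular, $\p_rv=p_2/(2r^2)+\cO_3$. The three equations $[g_{rr}]_3=[g_{ur}]_2=[g_{rA}]_2=0$ of the second level are
\begin{align}
2(2-\pl)U_2&=-p_3-U_1\dot p_2-q_1p_2,\label{rr3}\\
(1-\pl)R_1&=\tfrac12p_2-q_2-\p_u(U_1q_1)+\dot U_2,\label{ur2}\\
(3-\pl)X_{3A}&=w_{3A}+U_1\dot w_{2A}+\tfrac12p_2z_{1A}+q_1D_AU_1-D_AU_2-C_{AB}Y^B .\label{rA2}
\end{align}
The remaining components of the metric give
\begin{align}
\cM&=e_1-2\p_u(U_1+R_1),\qquad S_A=z_{1A}+\dot X_{2A},\label{Mraw}\\
\cN_A&=z_{2A}+C_{AB}\dot X_2^B-D_A(U_1+R_1)+\p_u(X_{3A}+U_1z_{1A}),\label{Nraw}\\
F_{AB}&=c_{2AB}+U_1\dot C_{AB}+2R_1\gamma_{AB}+2D_{(A}X_{2B)} .\label{Fraw}
\end{align}

Two cancellations now occur. First, $q_1=\dot U_1$ and $U_1p_2=-(2-\pl)U_1^2$, so the nonlinear terms on the right of \eqref{rr3} add up to $(2-\pl)\p_uU_1^2$. They then drop out of \eqref{ur2}, and
\be\label{level2}
U_2=U_1\dot U_1-\frac12I_2p_3,\qquad (1-\pl)R_1=\frac12p_2-q_2-\frac12I_2\dot p_3 .
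\ee
Consequently $U_1+R_1=-I_1q_2-\frac12I_1I_2\dot p_3$. Second, $\dot Y=(2-\pl)(S-z_1)$ and $p_2=-2(1-\pl)U_1$ imply
\be
U_1\dot Y_A+\frac12p_2z_{1A}=U_1(2-\pl)S_A-(3-\pl)(U_1z_{1A}),
\ee
which turns \eqref{rA2} into
\be\label{X3}
(3-\pl)(X_{3A}+U_1z_{1A})=w_{3A}+\frac12I_2D_Ap_3+U_1(2-\pl)S_A-C_{AB}Y^B .
\ee
We substitute these relations into \eqref{Mraw} and \eqref{Nraw} and use $\frac12(I_1+I_3)I_2=I_1I_3$. Finally, the asymptotic data at all orders in $G$ are
\begin{align}
\cM={}&e_1+2I_1\dot q_2+I_1I_2\ddot p_3,\label{mass}\\
S_A={}&z_{1A}+I_2\dot Y_A,\\
\cN_A={}&z_{2A}+I_1D_Aq_2+I_3\dot w_{3A}+I_1I_3D_A\dot p_3\nn\\
&+C_{AB}\,I_2\dot Y^B+I_3\,\p_u\!\left[U_1(2-\pl)S_A-C_{AB}Y^B\right].\label{angular}
\end{align}
Here $U_1$ and $Y_A$ are given in \eqref{level1}, and the coefficients are the reduced ones, obtained from the original ones by \eqref{step1}, \eqref{step2}, and \eqref{step3}. In terms of the original coefficients, the shear is
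\be\label{shear}
C_{AB}=c_{1\langle AB\rangle}\big|_{v=u+T}+2I_1D_{\langle A}\left(w_{1B\rangle}-D_{B\rangle}T\right).
\ee
These expressions are finite. The result at any PM order follows by expanding them, with no further equation to solve.

It is useful to carry out the substitutions when $p_1=0$ and the metric has no logarithms. Then $T=\beta$ and $\Xi=Z$. Let the coefficients now be those after the first substitution only, which are the original ones if $\beta=0$. We have
\be
\begin{aligned}
&Q=-\tfrac14\tr c_1-\tfrac12D\cdot Z, && \Pi\equiv-2U_1=p_2-Z\cdot Z,\\
&Y_A=w_{2A}-c_{1AB}Z^B+\tfrac12D_A\Pi,\qquad && S_A=z_{1A}-D_AQ+\tfrac12\dot Y_A .
\end{aligned}
\ee
We insert \eqref{step2} and \eqref{step3} into \eqref{mass} and \eqref{angular}. With $q_1=-\frac12\dot\Pi$, $\dot c_1=\dot C$, and $\cL_Z\alpha_A=2Z^BD_{[B}\alpha_{A]}+D_A(Z\cdot\alpha)$, the outcome is
\begin{align}
\cM={}&e_1+2\dot q_2+\frac12\ddot p_3-2Z\cdot\dot S-\frac12Z\cdot\ddot C\cdot Z,\label{Mnolog}\\
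\cN_A={}&z_{2A}+D_Aq_2+\frac13\dot w_{3A}+\frac13D_A\dot p_3+\frac12C_{AB}\dot Y^B+2Z^BD_{[B}S_{A]}-\frac13Z^BD_{[B}\dot Y_{A]}\nn\\
&-\frac13\p_u\Big[\Pi\,(S_A+D_AQ)+C_{AB}Y^B+QY_A+c_{2AB}Z^B+D_A(Z\cdot Y+Z\cdot C\cdot Z)\Big].\label{Nnolog}
\end{align}
Both expressions are still exact in $G$ and allow for news.

We close this section by comparing with the perturbative results. At linear order, the three substitutions do not affect \eqref{mass} and \eqref{angular}. Together with \eqref{shear}, they give the order $G$ data of \cite{MaoZeng}, including the term $-(1+\ell)D_{\langle A}D_{B\rangle}p_1$ in the shear. If one linearizes around the Schwarzschild value $e_1=2GM$ instead, \eqref{step1} adds $GM(1+\ell)D_Ap_1+2GMD_A\beta$ to $\cN_A$, as found in \cite{MaoZengZhang}.

At order $G^2$, the conditions of \cite{MaoZeng} set $p_1=\dot C=\dot S=0$ at order $G$. The last two terms of \eqref{Mnolog} then do not contribute, and the time shift produces their term $\beta\,\p_u\cM$. By \eqref{step1}, the first four terms of \eqref{Nnolog} produce the additional terms $\beta\,\p_u\cN_A+\frac13D_A\beta\,(3e_1+4\dot q_2+\ddot p_3)$. The other terms of \eqref{Nnolog} reduce to
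\be
\begin{split}
&2Z^BD_{[B}S_{A]}-\frac13Z^B\left(\dot c_{2AB}+D_{(A}\dot Y_{B)}\right)\\
&\qquad+\frac16\left(c_{1AB}+2D_{[B}Z_{A]}\right)\dot Y^B-\frac13\dot p_2\,(S_A+D_AQ).
\end{split}
\ee
With their order $G$ relation $S=\frac12D\cdot C$, the sum is their expression for $h_{21\,uA}$.\footnote{The agreement requires the two occurrences of $\p_uD_{(A}h^{(f)}_{10\,B)r_f}$ in that expression to be read with $h^{(f)}_{11}$ in place of $h^{(f)}_{10}$. As printed they vanish by \eqref{static}, so this appears to be a misprint.}

\section{NU data in the standard harmonic gauge}
\label{harmonic}

For a generic metric, the aspects involve three orders of the radial expansion. We now show that the harmonic gauge condition removes the third order. Let
\be
\sqrt{-g}\,g^{\mu\nu}=\eta^{\mu\nu}+\fh^{\mu\nu},\qquad \p_\mu\fh^{\mu\nu}=0,
\ee
and suppose that the vacuum Einstein equation holds near null infinity. We denote by $P^\mu=(E,P^i)$ the total initial four-momentum multiplied by $G$, and define
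\be
P_n=P^in_i,\qquad P_A=D_AP_n,\qquad \kappa=E+P_n,\qquad m_0=E+3P_n,\qquad n^\mu_A=D_An^\mu .
\ee
The three substitutions of section \ref{algorithm} can here be replaced by a single one. Instead of \eqref{flat}, we define $(v,\rho,y^A)$ by
\be\label{adapted}
x^\mu=\bar x^\mu+\xi^\mu,\qquad \bar x^\mu=v\,t^\mu+\rho\,k^\mu,\qquad \xi^\mu=2P^\mu\ell-2P_nt^\mu-\kappa k^\mu .
\ee
The logarithmic term is the familiar correction of the light cones \cite{Blanchet:1986dk}. The other two terms are chosen to achieve \eqref{reduced}. The frame corresponds to $\beta=-2P_n$, which is an ordinary translation.

We make two assumptions. The first is that $\fh^{\mu\nu}=\sum_{n\geq1}\fh^{\mu\nu}_n(v,\ell,y)/\rho^n$. In the PM expansion this is equivalent to \eqref{expansion}, because $\xi^\mu=\cO(G)$. The second is that the leading field is initially Coulombic, in the sense that
\be\label{initial}
\pl\fh_1^{\mu\nu}\to0,\qquad k_\mu\fh_1^{\mu\nu}\to4P^\nu\qquad\text{as }v\to-\infty .
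\ee
This is true for sources that are stationary in the past. It is also true for the usual initial condition of a scattering problem with incoming momenta $p_a^\mu$,
\be\label{coulomb}
\fh_1^{\mu\nu}\to4G\sum_a\frac{p_a^\mu p_a^\nu}{k\cdot p_a}.
\ee
At order $1/\rho$, the gauge condition is $k_\mu\dot\fh_1^{\mu\nu}=0$. Hence $k_\mu\fh_1^{\mu\nu}=4P^\nu$ at all times. In the coordinates \eqref{flat}, this means $p_1=4(E-P_n)$, which is positive for any timelike $P^\mu$.

Let $\eta+H$ be the gothic metric in the coordinates $\bar x^\mu$. It is given algebraically by
\be\label{H}
\begin{split}
&\eta+H=(\det J)\,J^{-1}(\eta+\fh)(J^{-1})^{\rm T},\qquad J=1+\frac{\Lambda}{\rho},\\
&\Lambda^\mu{}_\nu=2P^\mu n_\nu-\left[(2t^\mu+k^\mu)P_A+\kappa\,n_A^\mu\right]n^A_\nu .
\end{split}
\ee
The coefficient $H_n$ is thus an affine function of $\fh_1,\dots,\fh_n$. Since $\Lambda^\mu{}_\mu=-2E$, the first one is $H_1^{\mu\nu}=\fh_1^{\mu\nu}-2\Lambda^{(\mu\nu)}-2E\eta^{\mu\nu}$. From $\Lambda^{\nu\mu}k_\mu=2P^\nu$ and $k_\mu\Lambda^{\mu\nu}=2P^\nu-2Ek^\nu$, we obtain $k_\mu H_1^{\mu\nu}=0$. In the decomposition
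\be
H^{\mu\nu}=a\,t^\mu t^\nu+2b\,t^{(\mu}k^{\nu)}+f\,k^\mu k^\nu+2\omega^At^{(\mu}n_A^{\nu)}+2\zeta^Ak^{(\mu}n_A^{\nu)}+s^{AB}n_A^\mu n_B^\nu ,
\ee
this says $a_1=b_1=\omega_1=0$. We further write
\be
s_{1AB}=\tau_1\gamma_{AB}-C_{AB},\qquad s_{2AB}=\tau_2\gamma_{AB}+\hat s_{AB},\qquad B=b_2+\frac12a_2,
\ee
with $C$ and $\hat s$ traceless. We will see in \eqref{dictionary} that $C_{AB}=-n_{\langle A}^\mu n^\nu_{B\rangle}\fh_{1\mu\nu}$ is indeed the shear.

We first locate the logarithms in $H_1$ by a standard argument \cite{Blanchet:1986dk,Blanchet:1992br}. The Einstein equation in harmonic gauge equates the curved scalar wave operator acting on $\fh^{\mu\nu}$ to a quadratic form in $\p\fh$ \cite{Blanchet:2013haa}. Because $a_1=0$, the left side is $-2\rho^{-2}\pl\dot\fh_1^{\mu\nu}+\cO_3$. On the right side, $\p_\alpha\fh^{\mu\nu}=-k_\alpha\dot\fh_1^{\mu\nu}/\rho+\cO_2$, and every term with a contracted $k$ vanishes. What remains is
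\be
-2\,\pl\dot\fh_1^{\mu\nu}=k^\mu k^\nu\left[\frac12\dot\fh_1^{\alpha\beta}\dot\fh_{1\alpha\beta}-\frac14\big(\eta_{\alpha\beta}\dot\fh_1^{\alpha\beta}\big)^2\right]=\frac12k^\mu k^\nu\,\dot C_{AB}\dot C^{AB}.
\ee
Together with \eqref{initial}, this shows that $C$, $\tau_1$, and $\zeta_1$ are independent of $\ell$, and that
\be\label{L}
L\equiv f_1'=-\frac14\int_{-\infty}^v\dot C_{AB}\dot C^{AB}\,dv .
\ee

Next we use the gauge condition at subleading orders. It reads $\cW x^\nu=0$ with $\cW=\bar\p_\mu(\eta^{\mu\alpha}+H^{\mu\alpha})\bar\p_\alpha$, that is, $\bar\p_\mu H^{\mu\nu}=-\cW\xi^\nu$. Using $D_An_B^\mu=-\gamma_{AB}(k^\mu-t^\mu)$, the left side is
\be
\begin{split}
\bar\p_\mu H^{\mu\nu}={}&\Big[\dot a+\frac{\p_\rho(\rho^2b)}{\rho^2}+\frac{D\cdot\omega+\tr s}{\rho}\Big]t^\nu+\Big[\dot b+\frac{\p_\rho(\rho^2f)}{\rho^2}+\frac{D\cdot\zeta-\tr s}{\rho}\Big]k^\nu\\
&+\Big[\dot\omega^A+\frac{\p_\rho(\rho^2\zeta^A)}{\rho^2}+\frac{D_Bs^{AB}+\zeta^A}{\rho}\Big]n_A^\nu .
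\end{split}
\ee
For the right side, we need the action of $\cW$ on $\ell$ and on a function $\chi(y)$,
\be\label{W}
\begin{split}
\cW\ell&=\frac{1}{\rho^2}+\frac{\dot b_2+L+D\cdot\zeta_1}{\rho^3}+\cO_4,\\
\cW\chi&=\frac{D^2\chi}{\rho^2}+\frac{(\dot\omega_2+D\cdot s_1)^AD_A\chi+s_1^{AB}D_AD_B\chi}{\rho^3}+\cO_4 .
\end{split}
\ee
Since $P^\nu=(E-P_n)t^\nu+P_nk^\nu+P^An_A^\nu$ and $D^2P_n=-2P_n$, one finds $\cW\xi^\nu=2m_0k^\nu/\rho^2+\cO_3$. The gauge condition at order $\rho^{-2}$ is therefore
\be\label{gauge2}
\begin{split}
&\dot a_2=-2\tau_1,\qquad \dot\omega_2+D\cdot s_1=-2\zeta_1,\\
&\dot b_2+L+D\cdot\zeta_1=2\tau_1-f_1-2m_0 .
\end{split}
\ee
At order $\rho^{-3}$, only the component along $n_A^\nu$ is needed. The corresponding components of $D_B\xi^\nu$ and $D_BD_C\xi^\nu$ are $-\kappa\delta_B^A$ and $-2P_{(B}\delta^A_{C)}$. Inserting \eqref{gauge2} into \eqref{W}, we obtain
\begin{align}
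&\dot\omega_{3A}+(1+\pl)\zeta_{2A}+D_A\tau_2+D^B\hat s_{AB}=-2\Theta_A,\label{gauge3}\\
&\Theta_A\equiv\kappa\,\zeta_{1A}+C_{AB}P^B+(\tau_1-f_1-2m_0)P_A .
\end{align}

To apply section \ref{closed}, we need the covariant metric $\sqrt{-\bar g}\,(\eta+H)^{-1}$. The prefactor is
\be
\sqrt{-\bar g}=\sqrt{-\det(\eta+H)}=1+\frac{\tau_1}{\rho}+\frac{1}{\rho^2}\Big(\tau_2-\frac14C^2-B\Big)+\cO_3 .
\ee
Since $k_\mu H^{\mu\nu}=\cO_2$, it suffices to expand the inverse to second order in $H$. The metric satisfies \eqref{reduced}, and its coefficients are
\be\label{dictionary}
\begin{aligned}
&e_1=-f_1-\tau_1,\qquad && p_2=-a_2,\\
&q_1=-\tau_1, && q_2=-\tfrac12a_2-\tau_2+\tfrac14C^2,\\
&w_2=\omega_2, && w_3=\omega_3+a_2\zeta_1+C\cdot\omega_2,\\
&z_1=\zeta_1, && z_2=\zeta_2+\omega_2+C\cdot\zeta_1,\\
&c_1=C, && c_2=-\hat s-\tau_1C+\left(\tfrac14C^2-B\right)\gamma .
\end{aligned}
\ee
Hence
\be\label{UY}
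U_1=\frac12I_1a_2,\qquad Y_A=\omega_{2A}-D_AU_1 .
\ee
By \eqref{gauge2}, $\dot U_1=-\tau_1$ and $\dot Y=D\cdot C-2\zeta_1$, which gives the expected relation $S=\frac12D\cdot C$.

The coefficient $p_3$ will not be needed, because $R_1$ follows from the Raychaudhuri equation. From \eqref{NUmetric}, $\lambda=r+\lambda_1/r+\cO_2$ with $4\lambda_1=\tr F-\frac12C^2$. In vacuum, \eqref{ray} at order $r^{-4}$ reads $2(1-\pl)(2-\pl)\lambda_1=-\frac14C^2$. Thus $\tr F=\frac14C^2$, and the trace of \eqref{Fraw} yields
\be\label{R1}
R_1=\frac12\left(B-D\cdot X_2\right)-\frac{1}{16}C^2 .
\ee
Inserting \eqref{R1} and \eqref{gauge2} into \eqref{Mraw}, we find $\cM=2m_0+L+D\cdot S+\frac14C_{AB}\dot C^{AB}$. In the normalization \eqref{conventions}, this is
\be\label{hmass}
m=E+3P_n+\frac14D^AD^BC_{AB}+\frac12L .
\ee

We turn to $\cN_A$. From \eqref{dictionary} and \eqref{level2},
\be
\begin{split}
&z_2+C\cdot\dot X_2-DU_1=\zeta_2+Y+C\cdot S,\\
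&w_3+2U_1S-C\cdot Y=\omega_3+a_2\zeta_1+D\cdot(U_1C),\\
&\tfrac12I_2\dot p_3=\tau_2-\tfrac14C^2-(1-\pl)R_1 .
\end{split}
\ee
With these relations, \eqref{Nraw} and \eqref{X3} combine into
\be
\begin{split}
(3-\pl)(\cN-Y-C\cdot S)={}&(3-\pl)\zeta_2+\dot\omega_3+D\tau_2-D\Big[2(2-\pl)R_1+\frac14C^2\Big]\\
&+\p_u\left[a_2\zeta_1+D\cdot(U_1C)\right].
\end{split}
\ee
The combination $\dot\omega_3+D\tau_2$ is given by \eqref{gauge3}. By \eqref{R1}, the first square bracket equals $(2-\pl)B-D\cdot Y$. Finally, the angular momentum aspect in harmonic gauge is
\be\label{hangular}
\begin{split}
\cN_A={}&Y_A+\frac12C_{AB}D_CC^{BC}+I_3\Big\{2(1-\pl)\zeta_{2A}+D_A\big[D\cdot Y-(2-\pl)B\big]\\
&\qquad-D^B\hat s_{AB}+\p_u\big[a_2\zeta_{1A}+D^B(U_1C_{AB})\big]-2\Theta_A\Big\},
\end{split}
\ee
with $U_1$ and $Y_A$ given in \eqref{UY}. The traceless part of \eqref{Fraw} gives, in addition,
\be\label{hpeeling}
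F_{\langle AB\rangle}=-\hat s_{AB}+\p_u(U_1C_{AB})+2I_2D_{\langle A}Y_{B\rangle}.
\ee
This is the tensor whose presence signals the failure of peeling \cite{Winicour,CMS,CompereRobert,Boschetti}. Both expressions are exact in $G$ and local in $u$. They involve only $\fh_1$ and $\fh_2$, and at fixed $P^\mu$ they are at most quadratic in them.

Two examples illustrate \eqref{hangular}. For the linearized field of a mass quadrupole $M_{ij}$, set $\psi=G\dot M_{ij}n^in^j$. Then $a_2=b_2=-2\psi$, $\omega_{2A}=-D_A\psi$, and $\zeta_2=\hat s=0$. We find $Y_A=F_{\langle AB\rangle}=0$ and $N_A=3D_A\psi$, in agreement with \cite{Blanchet:2020ngx}. The second example tests the nonlinear terms. A Schwarzschild black hole moving slowly through the origin has
\be
\fh^{\mu\nu}=-\Big(\frac{4E}{d}+\frac{7E^2}{d^2}\Big)\frac{P^\mu P^\nu}{E^2}-\frac{E^2}{d^4}\,d^\mu d^\nu+\cO_3,
\ee
where $d^\mu$ is the part of $x^\mu$ orthogonal to $P^\mu$ and $d$ is its norm. To first order in $P^i$, \eqref{H} gives $C=\hat s=0$ and
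\be
\begin{split}
&a_2=-8E^2-4vP_n,\qquad b_2=4E^2,\qquad f_1=-2E-4P_n,\qquad \tau_1=2P_n,\\
&\omega_{2A}=-8EP_A,\qquad \zeta_{1A}=-P_A,\qquad \zeta_{2A}=3EP_A .
\end{split}
\ee
Thus $Y_A=(2u-8E)P_A$ and $\Theta_A=-EP_A$, and the curly bracket in \eqref{hangular} equals $(6+16+2)EP_A$. The order $G^2$ terms cancel and leave $N_A=3uP_A$, as they must for a center of mass that crosses the origin at $u=0$.

We end this section with two comments on \eqref{hmass}. First, it involves the $1/\rho$ term of the metric alone. In the center-of-mass frame, the link between the Bondi mass and the logarithmic coefficient is due to \cite{HintzVasy}, see also \cite{HeLindblad}. Equation \eqref{hmass} is its pointwise form in an arbitrary Lorentz frame. By \eqref{L}, its time derivative is the Bondi mass loss equation, which we have not used.

Second, \eqref{hmass} identifies the supertranslation frame of harmonic coordinates at every PM order. Since $L\to0$ in the past, the Moreschi supermomentum $m-\frac14D^AD^BC_{AB}$ \cite{Moreschi} initially has only a monopole and a dipole. This is the condition used in \cite{Mitman} to match numerical and post-Newtonian waveforms. For the data \eqref{coulomb}, the initial shear is $4G\sum_ap_{a\langle A}p_{aB\rangle}/\nu_a$, where $\nu_a=-k\cdot p_a$ and $p_{aA}=-D_A\nu_a$. By \eqref{shear}, it is removed by the additional supertranslation $\beta=2G\sum_a\nu_a\log\nu_a$. This is the supertranslation found at order $G$ by Veneziano and Vilkovisky \cite{Veneziano:2022zwh}, see also \cite{Elkhidir}. Under our assumptions it receives no higher-order correction.

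\section{Concluding remarks}

In this paper, we have obtained the shear, the mass aspect, and the angular momentum aspect of a generic metric in closed form at all PM orders. The expressions contain the 2PM results of \cite{MaoZeng} and remain valid with news at order $G$, with logarithmically deflected light cones, and with logarithms in the original metric. In the standard harmonic gauge, one order of the radial expansion determines the mass aspect, and two orders determine the angular momentum aspect and the peeling-violating tensor.

Our statements concern asymptotic series. We have assumed the expansion \eqref{expansion} and, in section \ref{harmonic}, the initial condition \eqref{initial}. We have not derived them from the dynamics of a particular source, and we make no claim about convergence. Nor have we evaluated \eqref{hangular} for two-body scattering. At any PM order, that problem is now reduced to computing the harmonic metric through order $1/r^2$.

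\begin{thebibliography}{99}

\bibitem{Blanchet:1985sp}
L.~Blanchet and T.~Damour, ``Radiative gravitational fields in general relativity I. General structure of the field outside the source,'' {\em Phil. Trans. Roy. Soc. Lond. A} {\bf 320} (1986) 379.

\bibitem{Blanchet:2013haa}
L.~Blanchet, ``Gravitational radiation from post-Newtonian sources and inspiralling compact binaries,'' {\em Living Rev. Rel.} {\bf 17} (2014) 2, arXiv:1310.1528.

\bibitem{Bondi:1962px}
H.~Bondi, M.~G.~J. van~der Burg, and A.~W.~K. Metzner, ``Gravitational waves in general relativity. 7. Waves from axisymmetric isolated systems,'' {\em Proc. Roy. Soc. Lond. A} {\bf 269} (1962) 21.

\bibitem{Sachs:1962wk}
R.~K. Sachs, ``Gravitational waves in general relativity. 8. Waves in asymptotically flat space-times,'' {\em Proc. Roy. Soc. Lond. A} {\bf 270} (1962) 103.

\bibitem{Newman:1962cia}
E.~T. Newman and T.~W.~J. Unti, ``Behavior of asymptotically flat empty spaces,'' {\em J. Math. Phys.} {\bf 3} (1962) 891.

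\bibitem{Barnich:2011ty}
G.~Barnich and P.-H. Lambert, ``A note on the Newman-Unti group and the BMS charge algebra in terms of Newman-Penrose coefficients,'' {\em Adv. Math. Phys.} {\bf 2012} (2012) 197385, arXiv:1102.0589.

\bibitem{Damour:2020tta}
T.~Damour, ``Radiative contribution to classical gravitational scattering at the third order in $G$,'' {\em Phys. Rev. D} {\bf 102} (2020) 124008, arXiv:2010.01641.

\bibitem{Veneziano:2022zwh}
G.~Veneziano and G.~A. Vilkovisky, ``Angular momentum loss in gravitational scattering, radiation reaction, and the Bondi gauge ambiguity,'' {\em Phys. Lett. B} {\bf 834} (2022) 137419, arXiv:2201.11607.

\bibitem{Elkhidir}
A.~Elkhidir, D.~O'Connell, and R.~Roiban, ``Supertranslations are soft dressings,'' arXiv:2608.07699.

\bibitem{CompereRobert}
G.~Comp\`ere and S.~Robert, ``A proof of conservation laws in gravitational scattering: tails and breaking of peeling,'' arXiv:2603.08705.

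\bibitem{Boschetti}
G.~Boschetti and M.~Campiglia, ``Peeling-violating coefficients in classical gravitational scattering,'' arXiv:2603.22681.

\bibitem{Blanchet:2020ngx}
L.~Blanchet, G.~Comp\`ere, G.~Faye, R.~Oliveri, and A.~Seraj, ``Multipole expansion of gravitational waves: from harmonic to Bondi coordinates,'' {\em JHEP} {\bf 02} (2021) 029, arXiv:2011.10000.

\bibitem{Blanchet:2023pce}
L.~Blanchet, G.~Comp\`ere, G.~Faye, R.~Oliveri, and A.~Seraj, ``Multipole expansion of gravitational waves: memory effects and Bondi aspects,'' {\em JHEP} {\bf 07} (2023) 123, arXiv:2303.07732.

\bibitem{MaoZeng}
P.~Mao and B.~Zeng, ``From harmonic to Newman-Unti coordinates at the second post-Minkowskian order,'' arXiv preprint (November 2025).

\bibitem{Spiers}
A.~Spiers, A.~Pound, and J.~Moxon, ``The Bondi-Sachs gauge, BMS frames, and memory in black hole perturbation theory,'' arXiv:2606.24816.

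\bibitem{MaoZengZhang}
P.~Mao, B.~Zeng, and K.-Y. Zhang, ``Schwarzschild black hole perturbations and the Newman-Unti gauge,'' arXiv:2609.15730.

\bibitem{Recursive}
``Recursive integration-by-parts reduction and differential equations for Schwarzschild perturbations at arbitrary order,'' arXiv:2612.48926.

\bibitem{HintzVasy}
P.~Hintz and A.~Vasy, ``Stability of Minkowski space and polyhomogeneity of the metric,'' {\em Ann. PDE} {\bf 6} (2020) 2, arXiv:1711.00195.

\bibitem{HeLindblad}
L.~He and H.~Lindblad, ``Masses at null infinity for Einstein's equations in harmonic coordinates,'' arXiv:2107.01487.

\bibitem{Chen}
P.-N. Chen, M.-T. Wang, Y.-K. Wang, and S.-T. Yau, ``Transformation of mass-angular momentum aspect under BMS transformations,'' arXiv:2305.04617.

\bibitem{Flanagan:2023jio}
E.~E. Flanagan and D.~A. Nichols, ``Fully nonlinear transformations of the Weyl-Bondi-Metzner-Sachs asymptotic symmetry group,'' {\em JHEP} {\bf 03} (2024) 120, arXiv:2311.03130.

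\bibitem{Winicour}
J.~Winicour, ``Logarithmic asymptotic flatness,'' {\em Found. Phys.} {\bf 15} (1985) 605.

\bibitem{CMS}
P.~T. Chru\'sciel, M.~A.~H. MacCallum, and D.~B. Singleton, ``Gravitational waves in general relativity. 14. Bondi expansions and the polyhomogeneity of Scri,'' {\em Phil. Trans. Roy. Soc. Lond. A} {\bf 350} (1995) 113, arXiv:gr-qc/9305021.

\bibitem{Blanchet:1986dk}
L.~Blanchet, ``Radiative gravitational fields in general relativity. 2. Asymptotic behaviour at future null infinity,'' {\em Proc. Roy. Soc. Lond. A} {\bf 409} (1987) 383.

\bibitem{Blanchet:1992br}
L.~Blanchet and T.~Damour, ``Hereditary effects in gravitational radiation,'' {\em Phys. Rev. D} {\bf 46} (1992) 4304.

\bibitem{Moreschi}
O.~M. Moreschi, ``Supercentre of mass system at future null infinity,'' {\em Class. Quant. Grav.} {\bf 5} (1988) 423.

\bibitem{Mitman}
K.~Mitman {\em et al.}, ``Fixing the BMS frame of numerical relativity waveforms with BMS charges,'' {\em Phys. Rev. D} {\bf 106} (2022) 084029, arXiv:2208.04356.

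\end{thebibliography}

\end{document}
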